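\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\title{A short proof for the diameter problem on absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
A $k$-chromatic graph is an absolute retract if it is a retract of every $k$-chromatic graph that contains it isometrically. Ducoffe (2021) proved that, for all $k \geq 2$, the diameter of such a graph with $n$ vertices and $m$ edges can be computed with high probability in $\tilde{\cal O}(m\sqrt{n})$ time. We give a short proof of this theorem, which starts from the definition and handles all values of $k$ together. Our algorithm is deterministic, runs in ${\cal O}(m\sqrt{n})$ time, and returns the eccentricity of every vertex. It rests on a counting argument: a known procedure, which grows and merges intersections of balls, has at most $\sqrt{n}$ sets left after $8\sqrt{n}$ rounds. The same argument reproves the ${\cal O}(m\sqrt{n})$ bound of Dragan, Ducoffe and Guarnera for the eccentricities of Helly graphs.
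\end{abstract}

\section{Introduction}\label{sec:intro}

The eccentricity of a vertex is its largest distance to another vertex, and the diameter of a graph is its largest eccentricity. With $n$ vertices and $m$ edges, one breadth-first search per vertex yields all these numbers in ${\cal O}(nm)$ time. On sparse graphs, no polynomial improvement is possible for the diameter unless the Strong Exponential-Time Hypothesis fails~\cite{RoV13}. It is therefore natural to ask which metric properties allow a faster algorithm. One answer is given by the Helly graphs, in which pairwise intersecting balls always share a vertex. Ducoffe and Dragan~\cite{DuD21} computed their diameter in randomized $\tilde{\cal O}(m\sqrt{n})$ time. Later, Dragan, Ducoffe and Guarnera~\cite{DDG21} computed all their eccentricities in deterministic ${\cal O}(m\sqrt{n})$ time, using bounds on the hyperbolicity and on the diameter of the center.

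Helly graphs are the absolute retracts among graphs with a loop at every vertex~\cite{HeR87}. This paper is about their loopless counterparts. A subgraph $G$ of $G'$ is \emph{isometric} if its distances agree with those of $G'$. It is a \emph{retract} of $G'$ if some edge-preserving map from $G'$ to $G$, called a retraction, fixes every vertex of $G$. An \emph{absolute retract of $k$-chromatic graphs} is a graph of chromatic number $k$ that is a retract of every graph of chromatic number $k$ in which it is an isometric subgraph. For $k=2$, these are the absolute retracts of bipartite graphs, also called bipartite Helly graphs. Characterizations are given in~\cite{BDS87} for $k=2$, and in~\cite{BaP91,PeP85} for $k \geq 3$.

Ducoffe~\cite[Theorems 2 and 6]{Duc21} showed that the diameter of these graphs can be computed with high probability in $\tilde{\cal O}(m\sqrt{n})$ time. His proof builds on the above characterizations and treats $k=2$ and $k \geq 3$ separately, reducing the second case to $k=3$. In both cases, he finds the peripheral vertices of each colour class, by a merging procedure from~\cite{DuD21} if the diameter is small and by random sampling if it is large. A further structural criterion then decides between two candidate values for the diameter. He points out that computing all the eccentricities seems harder, even for $k=2$, and he achieves it for chordal bipartite graphs. More recently, Chalopin et al.~\cite{CCDDV25} computed a central vertex of a bipartite Helly graph in deterministic ${\cal O}(m\sqrt{n})$ time.

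\paragraph{Our results.} We prove that \emph{all} the eccentricities of an absolute retract of $k$-chromatic graphs can be computed in \emph{deterministic} ${\cal O}(m\sqrt{n})$ time, for every $k \geq 2$, with a hidden constant independent of $k$ (Theorem~\ref{thm:main}). This contains both of Ducoffe's diameter theorems. We do not revisit his results on chordal bipartite, split and planar graphs. No result from the literature is needed in the proof.
\begin{itemize}
\item In Sec.~\ref{sec:col}, we colour the graph in linear time. Propagating forced colours from a clique is the method of Bandelt and Pesch~\cite{BaP91}, and a linear-time implementation appears in~\cite{Duc21}. We use a single propagation rule, and justify it directly.
\item In Sec.~\ref{sec:framework}, we split the vertices into at most three sets that behave like the vertex-set of a Helly graph. The tool is a classical one for absolute retracts (see~\cite{BDS87,HeR87}): attach a subdivided star, and retract it. Since we measure distances from these sets to \emph{every} vertex, no criterion is needed for putting the colour classes back together.
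\item In Sec.~\ref{sec:ecc}, we run a variant of the merging procedure of Ducoffe and Dragan~\cite[Theorem 2]{DuD21}, with a simpler rule for merging. In~\cite{DuD21,DDG21,Duc21}, this procedure serves to find the vertices of small eccentricity, and large diameters call for other methods. Our main observation is that ${\cal O}(\sqrt{n})$ rounds are enough whatever the diameter: at most $\sqrt{n}$ sets remain, and one breadth-first search from each of them completes the computation.
\item In Sec.~\ref{sec:helly}, we deduce the ${\cal O}(m\sqrt{n})$ bound of~\cite{DDG21} for Helly graphs.
\end{itemize}
As in~\cite{Duc21}, the input is promised to belong to the class. Neither $k$ nor a colouring has to be supplied.

\paragraph{Notations.} Graphs are finite, simple, unweighted and connected. The input $G=(V,E)$ has $n \geq 2$ vertices and $m$ edges, so that $n = {\cal O}(m)$. We write $d(u,v)$ for the distance in $G$, and $d(v,X) = \min_{x \in X} d(v,x)$. Let $N^t[X] = \{ v \in V \mid d(v,X) \leq t\}$ and $N[X] = N^1[X]$, with the braces dropped when $X$ is a singleton. For a nonempty $A \subseteq V$ and an integer $t \geq 0$, we define the \emph{partial eccentricity} and the \emph{core}
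\[
e_A(v) = \max_{a \in A} d(v,a), \qquad C_t(A) = \bigcap_{a \in A} N^t[a] = \{ v \in V \mid e_A(v) \leq t \}.
\]
Thus $e_V(v)$ is the eccentricity of $v$.

\section{Bipartite and $k$-chromatic graphs}\label{sec:k}

Fix an absolute retract $G$ of $k$-chromatic graphs, where $k \geq 2$. The two structural steps of the proof are in Sec.~\ref{sec:col} and~\ref{sec:framework}. The algorithm is in Sec.~\ref{sec:ecc}, and the theorem is derived in Sec.~\ref{sec:main}.

We shall use the definition in the following form. Let $G'$ be obtained from $G$ by adding new vertices, and edges incident to them. A \emph{shortcut} is a path of $G'$ between two vertices $u,v \in V$ whose inner vertices are all new and whose length is less than $d(u,v)$.
\begin{quote}
(R) \ If $G'$ is $k$-colourable and has no shortcut, then there is a retraction from $G'$ to $G$.
\end{quote}
Indeed, $G'$ has chromatic number $k$ because it contains $G$. By cutting any path of $G'$ at its vertices in $V$, we see that $G$ is isometric in $G'$.

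\subsection{Colouring algorithm}\label{sec:col}

\begin{proposition}\label{prop:col}
The number $k$ and a proper $k$-colouring of $G$ can be computed in ${\cal O}(m)$ time.
\end{proposition}

\begin{proof}
First, every inclusion-maximal clique $K$ has exactly $k$ vertices. Suppose that $|K| < k$, and add a new vertex adjacent to the vertices of $K$. The resulting graph is $k$-colourable and has no shortcut. By (R), the new vertex is mapped to a common neighbour of $K$ in $G$, contrary to maximality.

\smallskip
{\bf The algorithm.} Build a maximal clique $K = \{x_1,\ldots,x_k\}$ greedily, and give colour $i$ to $x_i$. As long as some uncoloured vertex has neighbours of $k-1$ different colours, give it the remaining colour.

\smallskip
{\bf Correctness.} Let $c$ be a proper $k$-colouring of $G$ with $c(x_i) = i$ for $1 \leq i \leq k$. By induction, every colour assigned agrees with $c$. It remains to show that every $v \notin K$ gets coloured.

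Put $\ell = kn + c(v)$ and $x_\ell = v$. Add new vertices $x_{k+1},\ldots,x_{\ell-1}$, and let $x_i$ and $x_j$ be adjacent whenever $0 < |i-j| < k$. Colouring each $x_i$ by $i$ modulo $k$ extends $c$ properly. There is no shortcut, since $K$ is a clique and a path from $K$ to $v$ through new vertices has length at least $(\ell-k)/(k-1) > n-1$. Let $f$ be a retraction given by (R). For $k < i \leq \ell$, the vertices $f(x_{i-k+1}),\ldots,f(x_{i-1})$ are $k-1$ pairwise adjacent neighbours of $f(x_i)$. If they are all coloured when the algorithm stops, then so is $f(x_i)$. By induction on $i$, the vertex $f(x_\ell) = v$ is coloured.

\smallskip
{\bf Complexity.} To build $K$, scan the vertices once, and keep for each vertex its number of neighbours in the current clique. Afterwards, each vertex keeps a $k$-bit table of the colours on its neighbours, together with their number. It enters a queue when this number reaches $k-1$. Colouring a vertex takes time proportional to $k$ plus its degree. Every vertex lies in a clique of size $k$, so $nk = {\cal O}(m)$ and the total time is ${\cal O}(m)$.
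\end{proof}

\subsection{General framework}\label{sec:framework}

Call a nonempty set $M \subseteq V$ \emph{unimodal} if, for all nonempty $A \subseteq M$ and all $t \geq 0$,
\begin{equation}\label{eq:grow}
C_t(A) \neq \emptyset \quad \Longrightarrow \quad C_{t+1}(A) = N[C_t(A)].
\end{equation}
The inclusion $N[C_t(A)] \subseteq C_{t+1}(A)$ holds in any graph. The reverse inclusions say that every local minimum of $e_A$ is a global one, a property studied by Dragan for Helly graphs (see~\cite[Theorem 1]{DDG21}).

Let $c$ be a proper $k$-colouring of $G$. Let $M_1$ and $M_2$ be the classes of colours $1$ and $2$, and let $M_3 = V \setminus (M_1 \cup M_2)$, which is empty if $k=2$.

\begin{lemma}\label{lem:unimodal}
Each nonempty set among $M_1,M_2,M_3$ is unimodal.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty subset of one of these sets, with $C_t(A) \neq \emptyset$. If $t=0$, then $A$ is a singleton and \eqref{eq:grow} is clear. So let $t \geq 1$, and let $e_A(v) = t+1$. We must find a neighbour of $v$ in $C_t(A)$.

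Add a new vertex $y$ adjacent to $v$, and join $y$ to each $a \in A$ by a path of length $t$ with new inner vertices. (If $t=1$ and $v \in A$, the edge $yv$ is added only once.) This creates no shortcut. Indeed, $d(v,a) \leq t+1$ for all $a \in A$, and $d(a,a') \leq 2t$ for all $a,a' \in A$ because $C_t(A) \neq \emptyset$. Moreover, $c$ extends to the new vertices:
\begin{itemize}
\item\underline{Case $A \subseteq M_1$ or $A \subseteq M_2$.} Take a path $v,u_0,u_1,\ldots,u_t$ of $G$ with $u_t \in A$; it exists since $e_A(v) = t+1$. On each added path from $y$ to $A$, give colour $c(u_i)$ to the vertex $i$ steps from $y$, for $0 \leq i < t$. This is proper because all vertices of $A$ have colour $c(u_t)$.
\item\underline{Case $A \subseteq M_3$.} The new vertices induce a tree. Colour it properly with $1$ and $2$, so that $y$ does not get colour $c(v)$. This is proper because neither colour occurs in $A$.
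\end{itemize}
By (R), there is a retraction $f$ onto $G$. Then $f(y)$ is adjacent to $v$, and it is within distance $t$ of every $a \in A$.
\end{proof}

\subsection{Computation of the partial eccentricities}\label{sec:ecc}

In this part, the graph may be arbitrary. Given a unimodal set $M$, Algorithm~\ref{alg:ecc} maintains the cores of the groups in some partition of $M$. In each round it grows every core by one step, and it merges groups until their cores are disjoint again. The groups themselves are only needed in the analysis.

\begin{algorithm}
	\caption{Partial eccentricities.}
	\label{alg:ecc}
	\footnotesize
	\begin{algorithmic}[1]
		\REQUIRE{A graph $G=(V,E)$ and a unimodal set $M$.}
		\STATE{$t := 0$ and ${\cal F}_0 := \{ \{a\} \mid a \in M \}$.}
		\WHILE{$|{\cal F}_t| > \sqrt{n}$}
			\STATE{${\cal F}_{t+1} := \emptyset$.}
			\FORALL{$X \in {\cal F}_t$}
				\IF{$N[X]$ meets a member of ${\cal F}_{t+1}$}
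					\STATE{Pick one such member $Y$, and replace it by $Y \cap N[X]$.}
				\ELSE
					\STATE{Add $N[X]$ to ${\cal F}_{t+1}$.}
				\ENDIF
			\ENDFOR
			\STATE{$t := t+1$.}
		\ENDWHILE
		\STATE{Run one breadth-first search from each set $X \in {\cal F}_t$.}
		\RETURN{the value $t + \max_{X \in {\cal F}_t} d(v,X)$ for every $v \in V$.}
	\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:ecc}
If $M$ is unimodal, then Algorithm~\ref{alg:ecc} computes $e_M(v)$ for all $v \in V$ in ${\cal O}(m\sqrt{n})$ time.
\end{proposition}

\begin{proof}
We claim that the members of ${\cal F}_t$ are nonempty and pairwise disjoint, and that they are the cores $C_t(A)$ of the groups $A$ in a partition ${\cal P}_t$ of $M$. For $t=0$, take the partition into singletons. During a round, a set is added to ${\cal F}_{t+1}$ only if it misses all current members, and afterwards it can only shrink to a nonempty subset. This proves the first part. By \eqref{eq:grow}, the set $N[X]$ treated for $X = C_t(A)$ is $C_{t+1}(A)$. Since $C_{t+1}(A') \cap C_{t+1}(A) = C_{t+1}(A' \cup A)$, Line 6 amounts to merging two groups. This proves the claim, and shows that every group of ${\cal P}_{t+1}$ is a union of groups of ${\cal P}_t$. Also, by iterating \eqref{eq:grow},
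\begin{equation}\label{eq:iterate}
C_{t+s}(A) = N^s[C_t(A)] \qquad \text{for all } A \in {\cal P}_t \text{ and } s \geq 0.
\end{equation}

\smallskip
{\bf Number of rounds.} Let $p_t = |{\cal P}_t| = |{\cal F}_t|$. The idea is that a group which avoids merging has a large core, and there is little room for disjoint large cores. Precisely, whenever $p_{t+s}$ is defined and at least $2$,
\begin{equation}\label{eq:count}
p_{t+s} \ \leq \ \frac{p_t}{2} + \frac{n}{2(s+1)}.
\end{equation}
To see this, let $q$ be the number of groups that belong to both ${\cal P}_t$ and ${\cal P}_{t+s}$. For such a group $A$, the core $C_{t+s}(A) = N^s[C_t(A)]$ is not all of $V$, because it misses another member of ${\cal F}_{t+s}$. As $G$ is connected, this core has a vertex at each distance $0,1,\ldots,s$ from $C_t(A)$. The cores are disjoint, so $q \leq n/(s+1)$. Every other group of ${\cal P}_{t+s}$ contains at least two groups of ${\cal P}_t$. Hence $p_{t+s} \leq q + (p_t - q)/2$, which gives \eqref{eq:count}.

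Now let $\lambda \geq \sqrt{n}$. If $p_t$ and $p_{t+s}$ both lie in $(\lambda,4\lambda/3]$, then \eqref{eq:count} yields $\lambda < 2\lambda/3 + n/(2(s+1))$, and so $s+1 < 2n/\lambda$. Thus at most $2n/\lambda$ values of $t$ have $p_t$ in this interval. Summing over $\lambda = (4/3)^j\sqrt{n}$ for $j \geq 0$, the number of rounds is at most
\[
\sum_{j \geq 0} 2\,(3/4)^j \sqrt{n} \ = \ 8\sqrt{n}.
\]

\smallskip
{\bf Correctness.} Let $t$ be the final value of the counter, and let $v \in V$. By \eqref{eq:iterate}, for each $A \in {\cal P}_t$ and $s \geq 0$, we have $e_A(v) \leq t+s$ if and only if $d(v,C_t(A)) \leq s$. In other words, $t + d(v,C_t(A)) = \max\{t,e_A(v)\}$. So the value returned is $\max\{t,e_M(v)\}$, and it suffices to check that $e_M(v) \geq t$. This is clear if $t=0$. Otherwise, ${\cal F}_{t-1}$ has at least two members. They are disjoint and they both contain $C_{t-1}(M)$. Hence $C_{t-1}(M) = \emptyset$, that is, $e_M(v) \geq t$.

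\smallskip
{\bf Complexity.} Consider one round. The members $X$ of ${\cal F}_t$ are disjoint, so all the sets $N[X]$ can be listed in ${\cal O}(m)$ total time. Each vertex records the member of ${\cal F}_{t+1}$ that contains it, if any, and the test at Line 5 takes ${\cal O}(|N[X]|)$ time. For Line 6, we mark $N[X]$, scan $Y$, and delete its unmarked vertices. Each vertex scanned is either in $N[X]$ or deleted, and each deletion can be charged to an earlier insertion at Line 8. A round therefore costs ${\cal O}(m)$. There are at most $8\sqrt{n}$ rounds, followed by at most $\sqrt{n}$ breadth-first searches.
\end{proof}

\subsection{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be an absolute retract of $k$-chromatic graphs, for some $k \geq 2$. All the eccentricities of $G$, and hence its diameter, can be computed in deterministic ${\cal O}(m\sqrt{n})$ time. The hidden constant does not depend on $k$.
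\end{theorem}

\begin{proof}
Compute a proper $k$-colouring by Proposition~\ref{prop:col}, and form the sets $M_1,M_2,M_3$. By Lemma~\ref{lem:unimodal}, we may apply Proposition~\ref{prop:ecc} to each nonempty $M_i$. These sets cover $V$, so the eccentricity of a vertex $v$ is the largest of the values $e_{M_i}(v)$ obtained.
\end{proof}

\section{Helly graphs}\label{sec:helly}

For Helly graphs, no colouring is needed and a single call to Algorithm~\ref{alg:ecc} is enough.

\begin{corollary}[first proved in~\cite{DDG21}]
All the eccentricities of a Helly graph can be computed in deterministic ${\cal O}(m\sqrt{n})$ time.
\end{corollary}

\begin{proof}
Suppose that $C_t(A) \neq \emptyset$ and $v \in C_{t+1}(A)$. As observed in~\cite{DuD21}, the ball $N[v]$ and the balls $N^t[a]$, for $a \in A$, pairwise intersect. They have a common vertex, so $v \in N[C_t(A)]$. Therefore $V$ is unimodal, and Proposition~\ref{prop:ecc} applies with $M = V$.
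\end{proof}

\end{document}
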